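\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tv}{\operatorname{tv}}

\begin{document}

\title{Identifying a diffusion from rough or rank-deficient observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a Brownian motion in $\Rd$ of which only $h(X_t)$ is observed. Clark and Crisan proved, for $C^2$ maps $h$ whose Jacobian has rank $d$ on a finely dense open set, that $X$ is adapted to the right-continuous filtration of the observations exactly when $h$ is finely totally asymmetric. We give a necessary and sufficient condition that is valid for every Borel map. It shows that the asymmetry criterion needs no derivatives: it holds for all continuous countable-to-one maps and for all Borel maps of locally bounded multiplicity. In particular $C^2$ can be replaced by $C^1$ in every dimension. On the other hand, the criterion fails for a Lipschitz map whose Jacobian is orthogonal almost everywhere. For real-analytic $h$ of any rank we obtain an explicit criterion, which for $d\le3$ says simply that $h$ has no Euclidean symmetry.
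\end{abstract}

\section{Introduction}

A Brownian motion $X$ in $\Rd$ is watched through a map $h$ that is not injective. Can its position at each time $t$ be recovered from the observations $h(X_s)$ made up to and just after $t$, whatever the initial distribution? If so, we say that $h$ \emph{identifies} $X$. There is one evident obstacle. If $h\circ\kappa=h$, for a nontrivial affine isometry $\kappa$, on a set in which the path can stay for a while, then $X$ may be mistaken for $\kappa X$. The sets in which a Brownian path can stay are the finely open sets of potential theory, and a map free of this obstacle is called \emph{finely totally asymmetric}.

Clark and Crisan \cite[Propositions 3.1 and 4.1]{CC} introduced this property. They proved that it is equivalent to identification when $h:\Rd\to\R^e$ is $C^2$ ($C^1$ if $d=1$) and has a Jacobian of rank $d$ on a finely dense open set that can itself be recognised from the observations. Their argument forms quadratic variations twice in succession, which uses two derivatives, and the rank hypothesis forces $e\ge d$. We know of no later improvement. The present paper removes both restrictions and finds where the criterion breaks down.

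The main result, Theorem \ref{main}, applies to every Borel map. It states that $h$ identifies $X$ if and only if $h$ is finely totally asymmetric and, locally on a finely dense set, some quantity computable from the observations has small fibres. The second condition can often be checked on $h$ itself, or on its derivatives, with the following consequences.

\begin{enumerate}[(a)]
\item Fine total asymmetry is equivalent to identification if, locally on a finely dense open set, $h$ is either continuous and countable-to-one or Borel and of bounded multiplicity (Corollary \ref{rough}). This contains the theorem of \cite{CC} and its extension to $C^1$ maps.
\item The equivalence is false for a Lipschitz map with almost everywhere orthogonal Jacobian and almost everywhere finite multiplicity (Example \ref{example}).
\item A real-analytic $h:\Rd\to\R^e$, with $e\ge1$ arbitrary, identifies $X$ if and only if it has no Euclidean symmetry and satisfies an explicit rank condition at one point (Proposition \ref{rank}). For $d\le3$ the rank condition can be omitted (Proposition \ref{three}). We do not know whether it can be omitted for $d\ge4$.
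\end{enumerate}

The question comes from nonlinear filtering with little or no observation noise. Fleming and Pardoux \cite{FP} studied piecewise monotone sensors on the line, and the information carried by the quadratic variation of the observations is used in \cite{JL,CKX}. Iterated quadratic variations appear in \cite{CC}, whose appendix treats one family of scalar sensors. The rank condition in (c) is a stochastic counterpart of the observability condition of Hermann and Krener \cite{HK}. Its sufficiency for analytic maps could be deduced from \cite{CC}; its necessity is proved here.

The central step in our proof is a rigidity statement, Lemma \ref{rigidity}. It says that a Borel bijection carrying one Brownian motion to another, on an event of positive probability, is an isometry on some finely open set. Its closest predecessors are due to Dudley \cite{Du}, for continuous maps of the line, and to Tehranchi \cite{Te}, who assumes that $B$ and $f(B)$ are Brownian motions in the same filtration. In our setting there is no common filtration, and the map is given only on a Borel set. We work instead with Hellinger affinities, in the tradition of Kakutani \cite{Ka}. Example \ref{example} is a small-scale relative of Lindenstrauss's indistinguishable sceneries \cite{Li}. In scenery reconstruction, however, it is $h$ that is unknown; see \cite{Gr} for the Brownian version.

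\section{Preliminaries}

Let $X$ be the coordinate process on $\Omega=C([0,\infty),\Rd)$, let $\mathcal X^0_t=\sigma(X_s:s\le t)$, and let $\PP^\mu$ be the law of standard Brownian motion with initial distribution $\mu$. We write $p_t$ for the Gaussian density of covariance $tI$ and $\lambda$ for Lebesgue measure. In Euclidean spaces, ``null'' and ``a.e.'' refer to $\lambda$.

Let $h$ be a Borel map from $\Rd$ to a Polish space. We use the filtrations of \cite{CC}. Put $Y_t=h(X_t)$, $\Y^0_t=\sigma(Y_s:s\le t)$ and $\Y^0_{t+}=\bigcap_{s>t}\Y^0_s$. Let $\Y^\mu_{t+}$ be $\Y^0_{t+}$ augmented by the null sets of the $\PP^\mu$-completion of $\mathcal X^0_{t+}$. Then $h$ \textbf{identifies} $X$ if $X$ is adapted to $\mathbb Y^\sim=(\bigcap_\mu\Y^\mu_{t+})_{t\ge0}$. Only null sets enter this definition. Our results therefore hold for any diffusion whose laws are equivalent to those of Brownian motion on bounded time intervals.

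A real $\mathcal X^0_{t+}$-measurable variable is $\Y^\mu_{t+}$-measurable as soon as, for each $s>t$, it is $\PP^\mu$-a.s.\ equal to a $\Y^0_s$-measurable variable. To see this, take an upper limit along a sequence $s\downarrow t$. We use this remark without further mention.

We say that $h$ is \textbf{finely totally asymmetric} if there is no affine isometry $\kappa\ne\mathrm{id}$ such that $h\circ\kappa=h$ a.e.\ on a nonempty finely open Borel set. The definition in \cite{CC} has ``everywhere'' in place of ``a.e.''. The two agree if $h$ is continuous on a finely dense open set $G$, because $\{h\circ\kappa\ne h\}\cap G\cap\kappa^{-1}G$ is then open and nonempty finely open sets are not null. For general Borel maps the a.e.\ version is the appropriate one, since changing $h$ on a null set changes no $Y_t$, $t>0$, by more than a null event. We call $h$ \textbf{asymmetric} if $h\circ\kappa\equiv h$ only for $\kappa=\mathrm{id}$.

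The following example, constructed in the Appendix, shows what any theorem for rough maps must exclude.

\begin{example}\label{example}
For every $d\ge1$ there is a finely totally asymmetric Lipschitz map $h:\Rd\to\Rd$ that does not identify $X$, although for a.e.\ $x$ the matrix $Dh(x)$ is orthogonal and the fibre $h^{-1}(h(x))$ is finite.
\end{example}

We need four standard facts about the fine topology. For the first two see \cite[1.XI and 2.IX]{Do}.
\begin{enumerate}[(F1)]
\item The fine topology contains the Euclidean one and has a base of Borel sets. Nonempty finely open Borel sets have positive measure.
\item If $V$ is finely open and Borel, then $\{t\ge0:X_t\in V\}$ is a.s.\ open in $[0,\infty)$. If $V$ is also finely dense, this set of times is a.s.\ dense.
\end{enumerate}
Call a Borel set \textbf{almost open} if it differs by a null set from a finely open Borel set. Finite intersections of almost open sets are almost open.
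\begin{enumerate}[(F1)]
\setcounter{enumi}{2}
\item If $g$ belongs to the Sobolev space $H^1=H^1(\Rd)$, then $\{g>0\}$ is almost open. Indeed, $g$ has a version that is finely continuous off a polar set \cite[\S\S2.1, 4.2]{FOT}.
\item For Borel $A$, let $A^\circ$ be the set of $x$ such that, $\PP^x$-a.s., $\int_0^t\one_{A^c}(X_s)\,ds=0$ for some $t>0$. Then $A^\circ$ is Borel and finely open, and $A^\circ\setminus A$ is null. Indeed, the complement of $A^\circ$ is the fine support of this additive functional, which is finely closed and carries the functional \cite[V.3]{BG}.
\end{enumerate}

Let $\mu_0$ be the standard Gaussian distribution and put $\PP=\PP^{\mu_0}$. A Borel map $H$ from $\Rd$ to a Polish space is \textbf{observable} if $H(X_0)$ is $\Y^{\mu_0}_{0+}$-measurable. Any distribution equivalent to $\lambda$ gives the same notion. Clearly $h$ is observable, and countably many observable maps can be combined into one. The Borel sets with observable indicators form a $\sigma$-algebra $\mathcal G$ that contains the null Borel sets. It is the germ enlargement $\widehat\sigma^{\mu_0}(h)$ of \cite{CC}, and the next lemma is a variant of observations made there.

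\begin{lemma}\label{observable}
\begin{enumerate}[(i)]
\item If $H$ is observable, then $H(X_t)$ is $\Y^\mu_{t+}$-measurable for all $\mu$ and all $t>0$.
\item The map $h$ identifies $X$ if and only if the identity map is observable.
\item If $f,g\in C^2(\Rd,\R)$ are observable, so is $\nabla f\cdot\nabla g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $\PP^\mu$ the law of $(X_{t+s})_{s\ge0}$ is absolutely continuous with respect to $\PP$. This gives (i). If the identity is observable, then (i) applies to $X_t$ for $t>0$, and $X_0=\lim_nX_{1/n}$ is $\Y^\mu_{0+}$-measurable. The converse in (ii) is immediate. For (iii), note that $\int_0^t\nabla f\cdot\nabla g(X_s)\,ds$ is a limit in probability of sums of products of increments of $f(X)$ and $g(X)$ over $[0,t]$. Use (i), divide by $t$ and let $t\downarrow0$.
\end{proof}

The \textbf{hull} $[V]$ of a Borel set $V$ is the set on which the conditional probability $\mu_0(V\mid\mathcal G)$ is positive. Up to null sets, it is the smallest member of $\mathcal G$ containing $V$, and $[V\cap A]=[V]\cap A$ for $A\in\mathcal G$.

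\begin{lemma}\label{hull}
The hull of an almost open set is almost open.
\end{lemma}

\begin{proof}
We may take $V$ finely open. Put $A=[V]$. By Blumenthal's zero-one law, the event $\{X_0\in A^\circ\}$ coincides a.s.\ with the event that $\int_0^{1/n}\one_{A^c}(X_s)\,ds=0$ for all large $n$. By Lemma \ref{observable}(i), each $\one_{A^c}(X_s)$ with $0<s<1/n$ lies in the closed subspace of $L^2(\PP)$ formed by the $\Y^0_{1/n}$-measurable variables. Hence so does the integral, and $A^\circ\in\mathcal G$. Since $V\setminus A$ is null, (F2) gives $V\subset A^\circ$. By minimality $A\setminus A^\circ$ is null, and (F4) completes the proof.
\end{proof}

\section{Necessary Conditions}

Call distinct points $x,x'$ \textbf{confusable} if $\PP^x$ and $\PP^{x'}$ agree on $\Y^0_{0+}$. In that case $X_0$ is not $\Y^\mu_{0+}$-measurable for $\mu=\frac12(\delta_x+\delta_{x'})$, so $h$ does not identify $X$. We describe two sources of confusable points. The first is essentially \cite[Proposition 3.1]{CC}.

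\begin{proposition}\label{necessity}
If $h$ identifies $X$, then $h$ is finely totally asymmetric.
\end{proposition}

\begin{proof}
Suppose that $h\circ\kappa=h$ a.e.\ on a nonempty finely open Borel set $V$, with $\kappa\ne\mathrm{id}$. Choose $x\in V$ with $\kappa x\ne x$ and $h(\kappa x)=h(x)$. Under $\PP^x$ the process $\kappa X$ has law $\PP^{\kappa x}$. For each $\varepsilon>0$, an event $A\in\Y^0_{0+}$ depends on the values of $Y$ at countably many times in $[0,\varepsilon]$. At these times $h(X)$ and $h(\kappa X)$ agree a.s.\ unless $X$ has left $V$. Thus
\[
|\PP^x(A)-\PP^{\kappa x}(A)|\le\PP^x(X\text{ leaves }V\text{ by time }\varepsilon).
\]
The right side tends to zero with $\varepsilon$, so $x$ and $\kappa x$ are confusable.
\end{proof}

The second obstacle occurs only when the rank is deficient. It is present, for instance, when $h$ is locally the signed distance to a smooth plane curve, whatever the shape of that curve.

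\begin{proposition}\label{submersion}
Let $1\le k<d$, and let $\phi$ be a smooth map of rank $k$ from a nonempty open set $O\subset\Rd$ to $\R^k$. Suppose that on $O$
\[
h=\bar h\circ\phi,\qquad D\phi\,D\phi^T=a\circ\phi,
\]
with $\bar h$ Borel and $a$ smooth. Then $h$ does not identify $X$.
\end{proposition}

\begin{proof}
Shrinking $O$, we may assume that $D\phi$ and $\Delta\phi$ are bounded on $O$. We may also assume that $\bar h$ and $a$ are defined on all of $\R^k$, with $a$ positive definite and constant outside a compact set. Fix $x\in O$ and let $T>0$ be the minimum of $1$ and the exit time from $O$. Put $\beta=\frac12D\phi^T(a\circ\phi)^{-1}\Delta\phi$. By Girsanov's theorem, $\widetilde X_t=X_t+\int_0^{t\wedge T}\beta(X_s)\,ds$ is a Brownian motion under a measure $\widetilde\PP^x$ equivalent to $\PP^x$.

Define $W$ by $dW=(a\circ\phi)^{-1/2}D\phi(X)\,d\widetilde X$ before $T$, and by the first $k$ coordinates of $d\widetilde X$ after $T$. It is a Brownian motion by L\'evy's theorem. By It\^o's formula and pathwise uniqueness, $\phi(X)$ agrees until $T$ with the solution of
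\[
dZ=a(Z)^{1/2}\,dW,\qquad Z_0=\phi(x).
\]
Every $A\in\Y^0_{0+}$ has the form $\{Y\in C\}$, where $C$ is a measurable set of paths determined by arbitrarily short initial segments. Hence $\widetilde\PP^x(A)=\widetilde\PP^x(\bar h(Z)\in C)$, which depends on $x$ only through $\phi(x)$. By the zero-one law $\PP^x(A)\in\{0,1\}$, and so $\PP^x(A)=\widetilde\PP^x(A)$. Any two points of $O$ with the same image under $\phi$ are therefore confusable. Such points exist because $k<d$.
\end{proof}

\section{Sufficient Conditions}

A Borel map $H$ has \textbf{small fibres} on a Borel set $V$ if one of the following holds.
\begin{enumerate}[(M1)]
\item There are an integer $n$ and a null set $N$ such that $H$ is at most $n$-to-one on $V\setminus N$.
\item $V$ is contained in a compact set on which $H$ is continuous and countable-to-one.
\end{enumerate}

\begin{theorem}\label{main}
For a Borel map $h$ from $\Rd$ to a Polish space, the following are equivalent.
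\begin{enumerate}[(i)]
\item $h$ identifies $X$.
\item $X_0$ is $\Y^\mu_{0+}$-measurable for one distribution $\mu$ equivalent to $\lambda$.
\item $h$ is finely totally asymmetric, and every nonempty finely open set contains a nonempty finely open Borel set on which some observable map has small fibres.
\end{enumerate}
\end{theorem}

Taking the observable map to be $h$ gives a statement whose hypotheses involve no probability.

\begin{corollary}\label{rough}
Let $h$ be Borel and let $G$ be a finely dense open set. Suppose that each point of $G$ has a neighbourhood on which $h$ has one of the following properties:
\begin{enumerate}[(a)]
\item it has bounded multiplicity outside a null set;
\item it is continuous and countable-to-one;
\item it is a $C^1$ map into $\R^e$ with Jacobian of rank $d$.
\end{enumerate}
Then $h$ identifies $X$ if and only if it is finely totally asymmetric.
\end{corollary}

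\begin{proof}[Proof of the corollary]
A map as in (c) is locally injective, so (c) is a case of (a). A nonempty finely open Borel set meets $G$. On its intersection with a small ball centred at a common point, $h$ has small fibres. Now apply the theorem.
\end{proof}

Example \ref{example} limits each of the three alternatives. In (a), ``bounded'' cannot be weakened to ``finite''. In (b), an exceptional null set cannot be allowed. In (c), ``$C^1$'' cannot be weakened to ``Lipschitz'', with the rank condition holding a.e.

The proof of the theorem has three parts. We first pass from small fibres to local injectivity. We then prove the rigidity lemma. Finally, we show that a failure of identification produces a pair of Brownian motions to which that lemma applies. The first part is a measure-theoretic version of the classical Cantor-scheme argument for open countable-to-one maps, with Lemma \ref{hull} supplying the openness.

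\begin{lemma}\label{injective}
Suppose that an observable map $H$ has small fibres on a nonempty finely open Borel set $V$. Then $V$ contains a nonempty finely open Borel set on which some observable map is injective outside a null set.
\end{lemma}

\begin{proof}
Suppose not. Then no observable map is injective, outside a null set, on any non-null almost open set $U\subset V$. For such a $U$ and any $\delta>0$, we claim that there are open balls $B,B'$ of radius less than $\delta$, with disjoint closures, such that
\begin{equation}\label{split}
\lambda\big([U\cap B]\cap[U\cap B']\big)>0 .
\end{equation}
Otherwise consider the observable map $(\one_{[U\cap B]})_B$, indexed by the rational balls of radius less than $\delta$. After a null set is discarded, $x\in U\cap B$ and $x'\in U\cap B'$ imply $x\in[U\cap B]$ and $x'\notin[U\cap B]$ whenever $B$ and $B'$ have disjoint closures. So this map is injective on $U$ outside a null set, a contradiction.

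We construct non-null almost open sets $V_s$, for $s\in\{0,1\}^n$ and $n\ge0$, starting from $V_\emptyset=V$. The sets of level $n$ will have a common hull. The sets $V_{s0}$ and $V_{s1}$ will be subsets of $V_s$ with disjoint closures and diameters at most $2^{-n}$.

Given level $n$, let $A$ be its common hull, which is almost open by Lemma \ref{hull}. Take the indices $s$ one at a time. For the current $s$, the set $U=V_s\cap A$ is almost open and has hull $A$. Apply \eqref{split} to it with $\delta=2^{-n-1}$, obtaining balls $B_{s0},B_{s1}$, and replace $A$ by the smaller set $[U\cap B_{s0}]\cap[U\cap B_{s1}]$. The new $A$ is again non-null, almost open and in $\mathcal G$. When all indices have been treated, put $V_{si}=V_s\cap B_{si}\cap A$. Each of these sets has hull $A$, as required.

For a Borel set $C$ in the target of $H$ we have $H^{-1}C\in\mathcal G$. So $V_s\cap H^{-1}C$ is null if and only if $[V_s]\cap H^{-1}C$ is null. The $2^n$ image measures $H_*(\lambda|_{V_s})$ of level $n$ are therefore equivalent. For any null Borel set $N$ they are carried by the analytic sets $H(V_s\setminus N)$, which must have a common point. Thus $H$ takes one and the same value at a point of each of the $2^n$ disjoint sets $V_s\setminus N$.

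For large $n$ this contradicts (M1). Under (M2), uniform continuity shows that the oscillation of $H$ on $\bigcup_{s\in\{0,1\}^n}\overline V_s$ tends to zero. Then $H$ is constant on the intersection of these unions, which is a Cantor set. This contradicts (M2).
\end{proof}

The next lemma replaces the differential geometry used in \cite{CC}. That paper relies on the polygonal connectedness of fine domains, which goes back to Lyons \cite{Ly}. We too use the abundance of line segments in finely open sets, but in a form suited to Sobolev functions.

\begin{lemma}\label{rigidity}
Let $u:U\to U'$ be a Borel bijection between bounded Borel subsets of $\Rd$ such that $u$ and $u^{-1}$ preserve null sets. Let $X,X'$ be processes of law $\PP$ on a common probability space, with arbitrary dependence. Suppose there are an event $\Lambda$ of positive probability and an interval $[a,a+T]$, with $T>0$, such that for each $t$ in this interval
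\[
X_t\in U\quad\text{and}\quad X'_t=u(X_t)\qquad\text{a.s.\ on }\Lambda .
\]
Then $u$ coincides a.e.\ with an affine isometry on some non-null almost open subset of $U$.
\end{lemma}

\begin{proof}
Define $J:U\to(0,\infty)$ by $\lambda(u(A))=\int_AJ\,d\lambda$, and let $\nu=J^{1/2}\lambda|_U$. This is a finite measure. Let $K_t$ be the operator on $L^2(\nu)$ with kernel
\[
k_t(x,y)=\sqrt{p_t(x-y)\,p_t(ux-uy)} .
\]
By the Cauchy--Schwarz inequality, $K_t1\le1$, and the kernel of $K_t^2$ is at most $k_{2t}$. Also, $k_t$ is a Gaussian kernel on $\R^{2d}$ evaluated at $(x,ux)$ and $(y,uy)$, so it is positive semidefinite. Hence $K_t$ is self-adjoint with spectrum in $[0,1]$. Interchanging $u$ and $u^{-1}$ gives the same measure and kernel, transported by $u$.

\medskip\noindent\emph{Step 1. A function of finite energy.}
Let $t=T/n$. The law of $(X_{a+it})_{0\le i\le n}$, restricted to $\Lambda$, is a measure on $U^{n+1}$ of mass $\Pr(\Lambda)$. Comparing it with the laws of $X$ and of $X'$, we see that its density is bounded by each of
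\[
\prod_{i=1}^np_t(x_i-x_{i-1})\qquad\text{and}\qquad\prod_{i=0}^nJ(x_i)\prod_{i=1}^np_t(ux_i-ux_{i-1}).
\]
It is therefore bounded by their geometric mean, and $\langle1,K_{T/n}^n1\rangle\ge\Pr(\Lambda)$.

Put $t_n=2^{-n}T$ and $f_n=K_{t_n}^{2^n}1$. These functions decrease to a limit $f$ with $0\le f\le1$ and $\int f\,d\nu\ge\Pr(\Lambda)$. Let $m\le n$ and $M=2^{n-m}$. The kernel $k_{t_m}$ dominates that of $K_{t_n}^M$, and $f_n\ge0$. So the spectral theorem gives
\[
\langle f_n,(1-K_{t_m})f_n\rangle\le\langle f_n,(1-K_{t_n}^M)f_n\rangle
\le\nu(U)\sup_{0\le s\le1}s^{2^{n+1}}(1-s^M)\le\nu(U)\,2^{-m-1}.
\]
From now on $t$ ranges over the sequence $(t_m)$. Letting $n\to\infty$, we obtain a constant $C$ such that $\langle f,(1-K_t)f\rangle\le Ct$. This inequality involves only the set $\{f>0\}$. We replace $U$ by that set and $U'$ by its image, and restrict $\nu$ and $K_t$ accordingly. The inequality then reads
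\begin{equation}\label{energy}
\frac12\iint_{U^2}(f(x)-f(y))^2k_t\,d\nu\,d\nu+\int_Uf^2\,(1-K_t1)\,d\nu\le Ct .
\end{equation}
For a function $g$ on $U$, put $g^u=g\circ u^{-1}$ on $U'$, and extend both functions by zero to $\Rd$. Inequality \eqref{energy} is symmetric under the exchange of $(u,f)$ and $(u^{-1},f^u)$, and it is all that we shall use. Every conclusion below therefore has a counterpart for $u^{-1}$.

\medskip\noindent\emph{Step 2. The map $u$ preserves measure.}
Write $p=p_t(x-y)$ and $p'=p_t(ux-uy)$. Expanding the square shows that, for $x\in U$,
\begin{equation}\label{hellinger}
2(1-K_t1(x))=\int_U\big(\sqrt p-\sqrt{p'J(y)}\big)^2dy+\int_{U^c}p\,dy+\int_{(U')^c}p_t(ux-y)\,dy .
\end{equation}
Since $\sum t_m<\infty$, \eqref{energy} implies that $K_t1\to1$ a.e.\ on $U$. Define
\[
q_t(x,z)=p_1\!\left(\frac{u(x+\sqrt t\,z)-u(x)}{\sqrt t}\right)J(x+\sqrt t\,z)
\]
if $x+\sqrt t\,z\in U$, and $q_t(x,z)=0$ otherwise. By \eqref{hellinger},
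\begin{equation}\label{blowup}
q_t(x,\cdot)\to p_1\quad\text{in }L^1(\Rd),\qquad\text{for a.e.\ }x\in U .
\end{equation}
But $q_t(x,z)\le p_1(0)(J\one_U)(x+\sqrt t\,z)$. At a Lebesgue point $x$ of $J\one_U$ at which \eqref{blowup} holds, it follows that $p_1(z)\le p_1(0)J(x)$ for a.e.\ $z$. Hence $J\ge1$ a.e. The same holds for $u^{-1}$, so $J=1$ a.e.\ and $\nu=\lambda|_U$.

\medskip\noindent\emph{Step 3. Transfer of Sobolev functions.}
For $g\in L^2(\Rd)$ let
\[
\mathcal E_t(g)=\frac1t\iint(g(x)-g(y))^2p_t(x-y)\,dx\,dy .
\]
By Plancherel's theorem, $g\in H^1$ if and only if $\sup_t\mathcal E_t(g)<\infty$. Suppose that $|g|\le f$. We use the inequalities
\[
p\le2\min(p,p')+2(\sqrt p-\sqrt{p'})^2,\qquad(g(x)-g(y))^2\le2f(x)^2+2f(y)^2 .
\]
The terms containing $(\sqrt p-\sqrt{p'})^2$, and the contribution of pairs with one point outside $U$, are bounded by \eqref{energy} and \eqref{hellinger}. The result is
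\[
\mathcal E_t(g)\le\frac2t\iint_{U^2}(g(x)-g(y))^2\min(p,p')\,dx\,dy+20C .
\]
Taking $g=f$ and using $\min(p,p')\le k_t$ shows that $f\in H^1$. Likewise $f^u\in H^1$. Using $\min(p,p')\le p'$ instead gives $\mathcal E_t(g)\le2\mathcal E_t(g^u)+20C$. Thus
\begin{equation}\label{transfer}
|g|\le\text{const}\cdot f\ \text{ and }\ g^u\in H^1\quad\Longrightarrow\quad g\in H^1 .
\end{equation}
In particular the components of $w=fu$ belong to $H^1$, because $w^u(y)=f^u(y)\,y$ and $U'$ is bounded.

\medskip\noindent\emph{Step 4. The derivative of $u$ is orthogonal.}
On $U$ put $L=(Dw-u\,\nabla f^T)/f$. For $g\in H^1$, the quotient $(g(x+\sqrt t\,z)-g(x))/\sqrt t$ converges to $\nabla g(x)\cdot z$ in $L^2(dx\,p_1(z)dz)$. Along a subsequence the convergence holds for a.e.\ $(x,z)$, both for $f$ and for $w$. If $x\in U$, then eventually $f(x+\sqrt t\,z)>0$, so that $x+\sqrt t\,z\in U$. The difference quotient of $u=w/f$ then tends to $L(x)z$. Therefore $q_t(x,z)\to p_1(L(x)z)$. Comparison with \eqref{blowup} gives $|L(x)z|=|z|$ for a.e.\ $(x,z)$. So $L$ is orthogonal a.e.\ on $U$.

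\medskip\noindent\emph{Step 5. Most short distances are preserved.}
For a.e.\ pair $(x,y)$, the restrictions of $f$ and $w$ to the segment $[x,y]$ agree a.e., and at both endpoints, with absolutely continuous functions whose derivatives are given by the weak gradients. This standard property follows from smooth approximation and Fubini's theorem. Also, for a.e.\ pair, the segment meets a given null set in zero length.

Say that $x\in U$ \emph{sees} $y$ if $\int_{[x,y]}|\nabla f|\,ds<f(x)$. For a.e.\ such pair, the continuous version of $f$ is positive along the segment. Then $y\in U$, and $w/f$ has unit speed along the segment by Step 4. Hence $|ux-uy|\le|x-y|$. Define seeing from points of $U'$ in the same way, using $f^u$. Applying the inequality to $u^{-1}$ as well, we find that for a.e.\ pair
\begin{equation}\label{sees}
x\text{ sees }y\ \text{ and }\ ux\text{ sees }uy\quad\Longrightarrow\quad|ux-uy|=|x-y| .
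\end{equation}

Let $\gamma_r=\int_0^{r^2}s^{-1/2}p_s\,ds$, and put $I_r=\gamma_r*|\nabla f|$ and $I'_r=\gamma_r*|\nabla f^u|$. The Fourier transform of $\gamma_r$ is at most $\min(2r,\sqrt{2\pi}/|\xi|)$. So $I_r$ and $I'_r$ belong to $H^1$, and they decrease to zero a.e.\ as $r\downarrow0$. Integrating over $|z|^2/2\le s\le|z|^2$ shows that $\gamma_r(z)\ge\text{const}\cdot|z|^{1-d}$ for $0<|z|\le r$. Polar coordinates now give a constant $c=c(d)$ with
\begin{equation}\label{polar}
\int_{B(x,r)}\int_{[x,y]}|\nabla f|\,ds\,dy\le\frac{r^d}d\int_{B(x,r)}\frac{|\nabla f(z)|}{|z-x|^{d-1}}\,dz\le c\,\lambda(B(x,r))\,I_r(x),
\end{equation}
and similarly for $f^u$. Fix $\delta=2^{-d-3}/(d+2)$ and set
\[
W_r=\{x\in U:\ cI_r(x)<\delta f(x),\ \ cI'_r(ux)<\delta f(x)\}.
\]
As $r\downarrow0$ these sets increase to $U$, up to a null set. They are almost open by (F3). Indeed, $(\delta f-cI_r)^+$ belongs to $H^1$, and so does $(\delta f^u-cI'_r)^+\circ u$ by \eqref{transfer}.

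Let $G_x=\{y\in U:|ux-uy|=|x-y|\}$. For a.e.\ $x\in W_r$, \eqref{polar} shows that $x$ sees all but a proportion $\delta$ of $B(x,r)$. Almost all the points that it sees in this ball are mapped into $B(ux,r)$, and $ux$ sees all but a proportion $\delta$ of the latter ball. Since $u$ preserves measure, \eqref{sees} yields
\begin{equation}\label{most}
\lambda(B(x,r)\setminus G_x)\le2\delta\,\lambda(B(x,r))\qquad\text{for a.e.\ }x\in W_r .
\end{equation}

\medskip\noindent\emph{Step 6. The isometry.}
Choose $r_0$ such that $W_{r_0}$ is not null, and a density point $x_*$ of this set. For small $r<r_0$, the almost open set $W=W_r\cap B$, where $B=B(x_*,r/2)$, fills at least half of $B$. Remove from $W$ the exceptional null set in \eqref{most}. Then
\[
\lambda(B\setminus G_x)\le\frac{\lambda(B)}{4(d+2)}\qquad\text{for all }x\in W .
\]
We can therefore choose, one after another, affinely independent points $x_0,\dots,x_d\in W$ with $x_j\in G_{x_i}$ for $i<j$. There is an affine isometry $\kappa$ with $\kappa x_i=ux_i$ for all $i$. A point is determined by its distances to $d+1$ affinely independent points, so $u=\kappa$ on $S=B\cap G_{x_0}\cap\dots\cap G_{x_d}$. For any $x\in W$, the set $S\cap G_x$ has positive measure and hence contains $d+1$ affinely independent points. The same reasoning gives $ux=\kappa x$. Thus $u=\kappa$ on $W$.
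\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statements (i) and (ii) are equivalent by Lemma \ref{observable}(ii). They imply (iii) by Proposition \ref{necessity}, together with the fact that the identity map has small fibres.

Assume (iii). Take a maximal disjoint family of nonempty finely open Borel sets $V_j$, on each of which some observable map is injective outside a null set. The family is countable by (F1), and its union is finely dense by Lemma \ref{injective}. Combine these maps and $h$ into one observable map $H$. There is a null Borel set $N$ such that $H$ is injective on each $V_j\setminus N$.

Suppose that (i) fails. Then, for some $\varepsilon>0$, $X_0$ is not $\PP$-a.s.\ equal to a $\Y^0_\varepsilon$-measurable variable. Give $\Omega\times\Omega$ the completion of the measure
\[
\int\PP(\,\cdot\mid\Y^0_\varepsilon)\otimes\PP(\,\cdot\mid\Y^0_\varepsilon)\,d\PP,
\]
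and call the coordinates $X$ and $X'$. Both have law $\PP$. A function of the path takes a.s.\ the same value on $X$ and $X'$ if and only if it is a.s.\ equal to a $\Y^0_\varepsilon$-measurable variable. Hence $X_0\ne X'_0$ with positive probability. On the other hand, Lemma \ref{observable}(i) gives
\[
H(X_t)=H(X'_t)\quad\text{a.s., for each }t\in(0,\varepsilon).
\]

By (F2), each of the two paths lies in $\bigcup_jV_j$ on a dense open set of times, and each set $\{t:X_t\in V_j\}$ or $\{t:X'_t\in V_j\}$ is open. On $\{X_0\ne X'_0\}$ we can therefore a.s.\ find indices $j,j'$, disjoint rational balls $B,B'$ and a rational interval $[a,a+T]\subset(0,\varepsilon)$ such that
\[
X_t\in V_j\cap B\quad\text{and}\quad X'_t\in V_{j'}\cap B'\qquad\text{for all }t\in[a,a+T].
\]
There are countably many choices, so for one of them this event, call it $\Lambda$, has positive probability.

Put $O=(V_j\cap B)\setminus N$ and $O'=(V_{j'}\cap B')\setminus N$. By the Lusin--Souslin theorem, $H$ maps each of these sets Borel isomorphically onto a Borel set. Let $m=H_*(\lambda|_O)$ and $m'=H_*(\lambda|_{O'})$. Choose a Borel set $C\subset H(O)\cap H(O')$ such that $m$ and $m'$ are equivalent on $C$ and mutually singular off $C$. Define
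\[
U=O\cap H^{-1}C,\qquad U'=O'\cap H^{-1}C,\qquad u=(H|_{U'})^{-1}\circ H|_U .
\]
Then $u$ and $u^{-1}$ preserve null sets, and $h\circ u=h$ on $U$.

For $t\in[a,a+T]$, the law of $H(X_t)=H(X'_t)$, restricted to $\Lambda$, is absolutely continuous with respect to both $m$ and $m'$. It is therefore carried by $C$. Consequently $X_t\in U$ and $X'_t=u(X_t)$ a.s.\ on $\Lambda$. By Lemma \ref{rigidity}, $u$ agrees a.e.\ with an affine isometry $\kappa$ on a non-null almost open set. Since $U$ and $U'$ are disjoint, $\kappa\ne\mathrm{id}$. But $h\circ\kappa=h$ a.e.\ on that set, which contradicts fine total asymmetry.
\end{proof}

\section{Applications}

Let $h\in C^\infty(\Rd,\R^e)$, with no relation assumed between $d$ and $e$. Let $\A$ be the smallest family of functions that contains the components of $h$ and is closed under $(f,g)\mapsto\nabla f\cdot\nabla g$. By Lemma \ref{observable}(iii), its members are observable. Put
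\[
\rho(x)=\dim\operatorname{span}\{\nabla f(x):f\in\A\},
\]
and let $G_h$ be the open set of points near which $\rho$ is constant.

\begin{proposition}\label{rank}
\begin{enumerate}[(i)]
\item If $G_h$ is finely dense, then $h$ identifies $X$ if and only if $h$ is finely totally asymmetric and $\rho=d$ on $G_h$.
\item A real-analytic $h$ identifies $X$ if and only if it is asymmetric and $\rho(x)=d$ for some $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\rho(x)=d$, then $d$ members of $\A$ form an observable map that is injective near $x$. So sufficiency in (i) follows from Theorem \ref{main}.

Conversely, suppose that $\rho=k<d$ on a ball. If $k=0$, then $h$ is constant there and Proposition \ref{necessity} applies. Otherwise choose $\phi\in\A^k$ of rank $k$ at the centre, and complete it to a system of coordinates on a smaller neighbourhood with a cube as image. Every member of $\A$ has its gradient in the span of the $\nabla\phi_i$, and so is a smooth function of $\phi$ on this neighbourhood. This applies to the components of $h$ and to the entries of $D\phi\,D\phi^T$. By Proposition \ref{submersion}, $h$ does not identify $X$. Together with Proposition \ref{necessity}, this proves (i).

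A real-analytic function that vanishes on a set of positive measure vanishes identically. So for analytic $h$, asymmetry and fine total asymmetry coincide. For the same reason $\rho$ attains its maximum outside a closed null set. Thus $G_h$ is finely dense, $\rho$ is maximal on it, and (ii) follows from (i).
\end{proof}

In low dimensions the rank condition is automatic. The next result removes the rank hypothesis, and with it the requirement $e\ge d$, from \cite[Proposition 5.1]{CC} in those dimensions. The geometry is close to that of transnormal functions \cite{Wa} and one-dimensional metric foliations \cite{GG}, with analyticity in the role of completeness.

\begin{proposition}\label{three}
Let $d\le3$ and $e\ge1$. A real-analytic map $h:\Rd\to\R^e$ identifies $X$ if and only if it is asymmetric.
\end{proposition}

\begin{proof}
Let $k=\max\rho$. By Proposition \ref{rank}, it suffices to find a symmetry of $h$ when $k<d$. If $k=0$, then $h$ is constant. Otherwise $k=1$ or $k=d-1$.

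Choose $\phi\in\A^k$ of rank $k$ at a point $x_0$. As above, near $x_0$ all members of $\A$ are functions of $\phi$, and $D\phi\,D\phi^T=a\circ\phi$. Thus $\phi$ is locally a Riemannian submersion for the metric $a^{-1}$. Let $M$ be a small connected piece of its fibre through $x_0$. For $y\in M$, the columns of $\xi(y)=D\phi(y)^Ta(\phi(x_0))^{-1/2}$ form an orthonormal normal frame. Put
\[
\Phi(y,s)=y+\xi(y)s,\qquad s\in\R^k .
\]
A geodesic that starts orthogonal to a fibre of a Riemannian submersion stays orthogonal to the fibres and projects to a geodesic \cite{ON}. Here the projected initial velocity is $a(\phi(x_0))^{1/2}s$, whatever $y$ is. So for $g\in\A$ the value $g(\Phi(y,s))$ is independent of $y$ for small $s$, and by analyticity for all $s$.

Let $N(y,s)=D\phi(\Phi(y,s))$. Then $F(s)=\phi(\Phi(y,s))$ and $A(s)=NN^T$ do not depend on $y$, and $N\xi=DF$. For small $s$, orthogonality to the fibres gives $\xi s=N^TA^{-1}N\xi s$. By analyticity,
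\[
\det A(s)\;\xi(y)s=N(y,s)^T\operatorname{adj}A(s)\,DF(s)s\qquad\text{for all }s .
\]
Suppose that $\partial_v\Phi(y,s)=0$ for a nonzero vector $v$ tangent to $M$. Then $\partial_vN=0$ and $\partial_v(\xi s)=-v$. Differentiating the last identity along $v$ gives $\det A(s)=0$. Hence
\begin{equation}\label{focal}
\partial_y\Phi(y,s)\text{ is injective unless }s\in Z=\{\det A=0\}.
\end{equation}
The set $Z$ is null, and it is countable if $k=1$.

If $k=1$, then by \eqref{focal} the reciprocals of the nonzero principal curvatures of $M$ lie in $Z$. By continuity the principal curvatures are constant. The theorem of Levi-Civita and Segre \cite[Chapter 3]{CR} says that such a hypersurface is an open piece of a hyperplane, a sphere or a spherical cylinder. So there is a nontrivial one-parameter group of isometries $\kappa_\tau$ that locally preserves $M$ and $\xi$.

If $k=d-1$, then $M$ is a curve. Parametrize it by arc length $\tau$, with unit tangent $\theta$. We can write $\theta'=\xi b$ and $\xi'=-\theta b^T+\xi Q$, where $b(\tau)\in\R^k$ and $Q(\tau)$ is skew-symmetric. For small $s$, the kernel of $N$ is spanned by $\partial_\tau\Phi=(1-b\cdot s)\theta+\xi Qs$. Since $N^TA^{-1}N$ is the orthogonal projection onto the complement of this kernel,
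\[
\frac{(Qs)(Qs)^T}{(1-b\cdot s)^2+|Qs|^2}=I-DF^TA^{-1}DF ,
\]
and the right side does not depend on $\tau$. The terms of second order in $s$, and continuity in $\tau$, show that $Q$ is constant. If $Q\ne0$, the denominator shows that $b$ is constant. If $Q=0$, then by \eqref{focal} $Z$ contains each of the sets $\{s:b(\tau)\cdot s=1\}$. These would sweep out an open set if $b$ varied, so again $b$ is constant. The frame equations thus have constant coefficients, and once more a one-parameter group $\kappa_\tau$ locally preserves $M$ and $\xi$.

In both cases $h(\kappa_\tau\Phi(y,s))=h(\Phi(\kappa_\tau y,s))=h(\Phi(y,s))$ for small $\tau$ and $y$ near $x_0$. So $h\circ\kappa_\tau=h$ on an open set, and hence everywhere.
\end{proof}

This argument does not extend as it stands to all dimensions, because there are singular Riemannian foliations that do not come from group actions \cite{Ra}.

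We finish with scalar observations in arbitrary dimension. Part (i) below gives the exact condition for the family in \cite[Example 2.1]{CC}, where it is assumed that no nontrivial signed sum of the $a_j^{-2}$ vanishes. Part (ii) is an analogue of Takens's theorem \cite{Ta}.

\begin{proposition}
\begin{enumerate}[(i)]
\item The function $h(x)=\sum_{j=1}^de^{a_jx_j}$ identifies $X$ if and only if the numbers $|a_j|$ are nonzero and distinct.
\item The functions that identify $X$ form a residual subset of the Fr\'echet space $C^\infty(\Rd,\R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a scalar $h$ put $h_1=h$, $h_{n+1}=\nabla h\cdot\nabla h_n$ and $\Theta(h)=\det D(h_1,\dots,h_d)$.

(i) If some $a_j=0$, then $h$ is invariant under translations. If $|a_i|=|a_j|\ne0$ with $i\ne j$, it is invariant under a signed exchange of two coordinates. Otherwise, the linear independence of exponentials shows that a symmetry must permute the gradients of the linear forms $a_jx_j$. These have distinct nonzero lengths, so the symmetry is a translation, and then it is the identity. Moreover $h_n=(n-1)!\sum_ja_j^{-2}w_j^n$, where $w_j=a_j^2e^{a_jx_j}$. So $\Theta(h)$ is a nonvanishing function times the Vandermonde determinant of the $w_j$, and Proposition \ref{rank}(ii) applies.

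(ii) Let $\mathcal R$ consist of those $h$ for which $\{\Theta(h)=0\}$ is null and $\{h\circ\kappa=h\}$ is null for every $\kappa\ne\mathrm{id}$. These functions identify $X$ by Proposition \ref{rank}(i). For a closed ball $B$, the quantities $\lambda(B\cap\{\Theta(h)=0\})$ and $\lambda(B\cap\{h\circ\kappa=h\})$ are upper semicontinuous in $h$ and in $(h,\kappa)$ respectively. The nontrivial isometries form a $\sigma$-compact set, so $\mathcal R$ is a $G_\delta$ set.

For density, let $P$ be a polynomial and $g=\sum_je^{jx_j}$. For $\varepsilon\ne0$, a symmetry of $P+\varepsilon g$ is a symmetry of $g$, because exponentials are linearly independent over the polynomials. Also $\Theta(P+\varepsilon g)$ is a polynomial in $\varepsilon$ with leading coefficient $\Theta(g)\not\equiv0$. Hence $P+\varepsilon g\in\mathcal R$ for all but finitely many $\varepsilon$. Polynomials are dense, and so is $\mathcal R$.
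\end{proof}

\section{Appendix}

We construct Example \ref{example}, first for $d=1$. Starting from $|x|$, we destroy local symmetries one at a time. Each time we insert a fine sawtooth containing a marker, and then displace one copy of the marker by an amount that an observer is unlikely to detect.

Let $\mathcal P$ be the class of continuous piecewise affine functions on $\R$ that have slopes $\pm1$, have finitely many corners, and tend to $+\infty$ at both ends. For continuous $g$, let $\tv(g)\in[0,1]$ be the total variation distance between the laws of $(g(X_t))_{0\le t\le1}$ under $\PP^{-1}$ and $\PP^{1}$. For a compact interval $I$ of positive length, put
\[
\alpha_I(g)=\inf_\kappa\max_I|g\circ\kappa-g| ,
\]
where $\kappa$ ranges over the isometries for which $I$ and $\kappa I$ have disjoint interiors. The infimum is attained if $g\in\mathcal P$, and $|\alpha_I(g)-\alpha_I(\tilde g)|\le2\|g-\tilde g\|_\infty$.

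\begin{lemma}\label{step}
Given $g\in\mathcal P$, an interval $I$ as above and $\eta>0$, there is $\tilde g\in\mathcal P$ with
\[
\|\tilde g-g\|_\infty+\|\tilde g'-g'\|_{L^1}\le\eta,\qquad\tv(\tilde g)\le\tv(g)+\eta,\qquad\alpha_I(\tilde g)>0 .
\]
\end{lemma}

\begin{proof}
Choose a value taken by $g$ in the interior of $I$, but not at a corner or at $\pm1$. After adding a constant, we may assume that this value is $0$. For small $\ell>0$, the set $g^{-1}[-\ell,2\ell]$ consists of disjoint intervals $U_1,\dots,U_p$, each mapped isometrically onto $[-\ell,2\ell]$. They avoid $\pm1$, their number does not depend on $\ell$, and we may take $U_1\subset I$.

Put $b=\ell/10$ and $\varepsilon=b/(2n)$, with $n\ge2$ an integer. For $i=0,1$ define
\[
\psi_i(y)=\begin{cases}y,&y\le0,\\
\pm\operatorname{dist}(y,2\varepsilon\mathbb Z),&0\le y\le\ell,\\
y-\ell,&y\ge\ell,\end{cases}
\]
where the minus sign is used only on the single tooth $[5b+2i\varepsilon,\,5b+2(i+1)\varepsilon]$. Both of these teeth lie in $[5b,6b]$. Let $\hat g=\psi_0\circ g$. Let $\tilde g$ equal $\psi_1\circ g$ on $U_1$ and $\hat g$ elsewhere. Then $\tilde g\in\mathcal P$. The first inequality of the lemma holds, for every $n$, once $\ell$ is small enough. Fix such an $\ell$.

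The set $\{|\tilde g|\le\varepsilon\}=g^{-1}[-\varepsilon,\ell+\varepsilon]$ consists of $p$ intervals of equal length, one in each $U_i$. If $\alpha_I(\tilde g)=0$, some isometry $\kappa$ maps the first of them onto another, with $\tilde g\circ\kappa=\tilde g$ on the first. The values $-\varepsilon$ and $\varepsilon$ of $\tilde g$ at the two ends fix the orientation, so $g\circ\kappa=g$ there. This would give $\psi_0=\psi_1$, which is false. Hence $\alpha_I(\tilde g)>0$.

Since $\hat g$ is a function of $g$, we have $\tv(\hat g)\le\tv(g)$. It remains to compare the laws of $\hat g(X)$ and $\tilde g(X)$ from a starting point outside $U_1$. We use a reflection coupling. After an isometric change of coordinate, $g(x)=x$ on $U_1$. Define $X'$, with $X'_0=X_0$, by repeating the following four phases.
\begin{enumerate}
\item Keep $X'=X$ until $X$ reaches a point $c\in\{3b,7b\}$.
\item Put $X'=2c-X$ until $X=c-\varepsilon$. Declare failure if $X$ reaches $c+b$ first.
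\item Keep $X'=X+2\varepsilon$ until $X$ reaches a point $c\in\{2b,8b\}$.
\item Put $X'=2(c+\varepsilon)-X$ until $X=c+\varepsilon$. Declare failure if $X$ reaches $c-b$ first.
\end{enumerate}
After a failure put $dX'=dX$. The process $X'$ is continuous and $dX'=\pm dX$ with a predictable sign, so it is a Brownian motion.

Before failure, $\tilde g(X')=\hat g(X)$. In phase 1 this holds because $X\notin(3b,7b)$. In phase 3 it holds because $\psi_1(x+2\varepsilon)=\psi_0(x)$ on $[2b,8b]$. In phases 2 and 4 both processes remain in $[0,\ell]\setminus(5b,6b)$, and $\operatorname{dist}(\cdot,2\varepsilon\mathbb Z)$ is symmetric about every multiple of $\varepsilon$.

Each phase of type 2 or 4 fails with conditional probability $\varepsilon/(b+\varepsilon)$. Between the beginnings of two consecutive such phases, $X$ is displaced by at least $b$. By the strong Markov property, the expected number of them begun before time $1$ is bounded by a constant $C(b)$ independent of $\varepsilon$. The probability of failure before time $1$ is thus at most $C(b)\varepsilon/b$. Using both starting points, we get $\tv(\tilde g)\le\tv(g)+2C(b)\varepsilon/b$. Now take $n$ large.
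\end{proof}

\begin{proof}[Justification of Example \ref{example}]
Let $g_0(x)=|x|$, so that $\tv(g_0)=0$. Enumerate the compact intervals with distinct rational endpoints as $I_1,I_2,\dots$. Obtain $g_n$ from $g_{n-1}$ by Lemma \ref{step}, with $I=I_n$ and
\[
\eta=2^{-n-2}\min\{1,\alpha_{I_1}(g_1),\dots,\alpha_{I_{n-1}}(g_{n-1})\}.
\]
Then $g_n$ converges uniformly to a Lipschitz function $g$, and $g_n'-g'\to0$ in $L^1$. So $|g'|=1$ a.e. The function $g$ is proper, and the area formula shows that almost every level set is finite and that null sets have null preimages. Hence $g^{-1}(g(x))$ is finite for a.e.\ $x$.

By the choice of $\eta$, we have $\alpha_{I_n}(g)>0$ for every $n$. If $g\circ\kappa=g$ on an open interval, with $\kappa\ne\mathrm{id}$, that interval would contain some $I_n$ disjoint from $\kappa I_n$, which is impossible. So $g$ has no symmetry on any interval.

Total variation distance is lower semicontinuous under weak convergence on $C[0,1]$, so $\tv(g)\le\frac14$. No event of $\Y^0_1$ therefore has probability one under $\PP^{1}$ and zero under $\PP^{-1}$. It follows that $g$ does not identify $X$.

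For general $d$, take $h(x)=(g(x_1),x_2,\dots,x_d)$. The statements about the Jacobian and the fibres are inherited from $g$. So is the failure of identification, because the last $d-1$ coordinates of $X$ are independent of the first. Finally, suppose that $h\circ\kappa=h$ a.e.\ on a nonempty finely open Borel set $V$. By continuity the equality holds throughout $V$. Then $\kappa$ preserves $x_2,\dots,x_d$ on a set of positive measure, and hence everywhere. So it has the form $(\kappa_1x_1,x_2,\dots,x_d)$. The set $V$ contains a segment of a Brownian path, so its projection on the first axis contains an interval. On this interval $g\circ\kappa_1=g$, which forces $\kappa=\mathrm{id}$.
\end{proof}

\end{document}
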